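\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ce}{\mathcal E}
\newcommand{\cq}{\mathcal Q}
\newcommand{\mfq}{\mathfrak q}
\newcommand{\mbq}{\mathbf Q}
\newcommand{\bn}{\mathbf n}
\newcommand{\FM}{\mathfrak F(M)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Restriction to complex hypersurfaces]{A short proof of the restriction estimate for complex hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~Lee and S.~Lee showed that, for even $n$, the extension operator of a
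nondegenerate holomorphic graph in $\mathbb C^n$ is bounded on $L^p$ when
$p>2(n+2)/n$. Their argument rests on Brascamp--Lieb inequalities, multilinear
Kakeya and restriction estimates, and epsilon removal. We give a
self-contained proof which replaces all of these by one $TT^*$ computation and
an elementary lemma on finite sets of points.
\end{abstract}

\maketitle

\section{Introduction}

The restriction problem for a submanifold of Euclidean space with surface
measure $d\sigma$ asks for the Lebesgue space bounds of the extension operator
$f\mapsto\widehat{fd\sigma}$. In codimension two and higher, estimates with
$f\in L^2$ go back to Christ \cite{C} and Mockenhaupt \cite{M}. Estimates beyond
the $L^2$ range have been obtained for various classes of surfaces, largely by
bilinear and multilinear methods; see, for instance, \cite{BLL,GO,GGO}.

This paper deals with graphs of holomorphic functions, viewed as surfaces of
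codimension two in $\CC^n=\R^{2n}$. We write
$\widetilde w\odot w=\Re\sum_j\widetilde w_j\overline{w_j}$ for the Euclidean
inner product. Given a bounded set $D\subset\CC^{n-1}$ and a function $\phi$
holomorphic near $\overline D$, put
\[
\ce^\phi_Df(w)=\int_De^{iw\odot(z,\phi(z))}f(z)\,dz,\qquad w\in\CC^n,
\]
with $dz$ the Lebesgue measure on $\R^{2n-2}$. If the complex Hessian
$H\phi=[\partial_{z_j}\partial_{z_l}\phi]$ is nonsingular, the Stein--Tomas
argument bounds this operator from $L^2$ to $L^p$ for $p\ge\frac{2(n+1)}{n-1}$.
Our aim is a simple proof of the following improvement.

\begin{theorem}[J.~Lee and S.~Lee \cite{LL}]\label{main}
Let $n\ge4$ be even, let $D\subset\CC^{n-1}$ be a bounded region, and let $\phi$
be holomorphic near $\overline D$ with $\det H\phi\ne0$ on $\overline D$. For
every $p>\frac{2(n+2)}n$ there is a constant $C$ such that
$\|\ce^\phi_Df\|_{L^p(\CC^n)}\le C\|f\|_{L^p(D)}$.
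\end{theorem}

The proof in \cite{LL} inserts a $k$-linear estimate, $k=\frac n2+1$, into the
induction of Bourgain and Guth \cite{BG}. Most of the difficulty lies in the
$k$-linear estimate, which is reached in four steps. One starts from the
finiteness and stability of Brascamp--Lieb constants \cite{BCCT,BBFL}. An
induction on scales after Guth \cite{G1} then gives a Kakeya inequality. A second
induction, with wave packets, gives a restriction estimate on balls of radius $R$
with a loss $R^\epsilon$ \cite{BCT,BBFL}. Finally the loss is removed as in
\cite{T1,BG}. For real hypersurfaces, Bejenaru \cite{Be} merged the first three
steps into a single induction in phase space, still with the loss $R^\epsilon$,
and Tao \cite{T2} avoided the loss by a heat flow argument.

We use none of these steps. Suppose that $\|f\|_2=1$ and that $k$ transversal
pieces of $\ce^\phi_Df$ all exceed $\lambda$ in modulus at $N$ separated points.
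The $TT^*$ kernel of the $j$-th piece is summable outside a narrow cone around
its normal directions. Hence a subset of the points whose differences avoid this
cone has $O(\lambda^{-2})$ elements. Differences longer than $N$ may be allowed
too, since the kernel is $O(1/N)$ there. The pigeonhole principle and H\"older's
inequality produce, for some $j$, such a subset of size $\gtrsim N^{1-1/k-\epsilon}$
(Lemma \ref{points}). Thus $N^{1-1/k-\epsilon}\lesssim\lambda^{-2}$. This is a
global estimate for the minimum of the $k$ pieces, and the induction needs nothing
more. The only theorems we quote are those of Plancherel, Hausdorff--Young and
Riesz--Thorin.

Our contribution is Lemma \ref{points} and its use in this way; the surrounding
ideas are known. Counting large values by $TT^*$ is the Hal\'asz--Montgomery
method \cite{Mo}. Tacy \cite{Ta} has proposed an approach to multilinear
restriction which starts from the same kernels at points of large value, and
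continues with tensor powers and traces. Discarding distant pairs by means of
Fourier decay is the idea behind \cite{T1}. Lemma \ref{points} is a relative of
Matou\v sek's problem on large Lipschitz subsets of finite sets \cite{Ma}. Its
proof borrows from \cite{G1} the use of widely spaced scales with a bounded loss
at each (Guth credits in turn ideas of Cs\"ornyei and Jones), and it applies
H\"older's inequality as Loomis and Whitney did \cite{LW}. Similar product
inequalities occur for Gallai colorings \cite{FGP}. The concluding induction,
including the choice of $k$, is that of \cite{BG,LL}, written with a max--min
quantity in the spirit of \cite{G2}.

Section 2 contains two standard lemmas. The multilinear estimate is proved in
Section 3, and Theorem \ref{main} in Section 4.

\section{Preliminaries}

Throughout, $n\ge4$ and $w=(w',w_n)\in\CC^{n-1}\times\CC$. Let
$I=[-\frac12,\frac12]^{2n-2}\subset\CC^{n-1}$. If $\mfq$ is a cube, $z_\mfq$ is
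its center and $c\mfq$ is its concentric dilate. For $M\ge1$, let $\FM$ be the
class of holomorphic functions $\phi$ on the interior of $3I$ whose complex
gradient satisfies $\nabla\phi(0)=0$ and
\begin{equation}\label{bilip}
M^{-1}|z-\zeta|\le|\nabla\phi(z)-\nabla\phi(\zeta)|\le M|z-\zeta|
\quad\text{for all } z,\zeta.
\end{equation}
By Cauchy's estimates, each derivative of $\phi$ of positive order is bounded on
$2I$, uniformly over $\FM$. We set
\[
\Sigma(z)=(z,\phi(z)),\qquad \bn(z)=\big(-\overline{\nabla\phi(z)},1\big).
\]
The complex line $\CC\bn(z)$ is the normal space of the graph at $\Sigma(z)$.

Implicit constants depend only on $n$, $p$, $M$ and on parameters shown as
subscripts. In particular they are uniform in $\phi\in\FM$.

\begin{lemma}\label{decay}
Let $\phi\in\FM$, let $\chi$ be smooth and supported in $2I$, and let $w\ne0$.
Then $J=\int e^{iw\odot\Sigma(z)}\chi(z)\,dz$ satisfies
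\begin{equation}\label{slow}
|J|\lesssim\|\chi\|_{C^1}|w|^{-1}.
\end{equation}
If $\dist(w,\CC\bn(z))\ge c|w|$ for some $c>0$ and all $z\in\supp\chi$, then
\begin{equation}\label{fast}
|J|\lesssim_c\|\chi\|_{C^{2n+1}}|w|^{-2n-1}.
\end{equation}
\end{lemma}

\begin{proof}
The real gradient of the phase, regarded as a vector in $\CC^{n-1}$, is
$G(z)=w'+w_n\overline{\nabla\phi(z)}$. Its derivatives are $O(|w|)$ on $2I$, and
\begin{equation}\label{grad}
(G(z),0)=w-w_n\bn(z).
\end{equation}
Under the hypothesis of \eqref{fast} we have $|G|\ge c|w|$ on $\supp\chi$, and
$2n+1$ integrations by parts give \eqref{fast}.

For \eqref{slow}, let $z_0$ minimize $|G|$ on $2I$. For $z\in2I$, \eqref{bilip} gives
\[
|w_n||z-z_0|\le M|G(z)-G(z_0)|\le2M|G(z)|,
\]
and \eqref{grad} gives $|w|\lesssim|G(z)|+|w_n|$. Hence
$|G(z)|\gtrsim|w||z-z_0|$. Integrate by parts once outside the ball of radius
$\rho$ about $z_0$. The boundary term is $O(\|\chi\|_\infty|w|^{-1}\rho^{2n-4})$,
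so letting $\rho\to0$ we get
\[
|J|\le\int\Big|\operatorname{div}\frac{\chi G}{|G|^2}\Big|\,dz
\lesssim\frac{\|\chi\|_{C^1}}{|w|}\int_{2I}\frac{dz}{|z-z_0|^2}
\lesssim\frac{\|\chi\|_{C^1}}{|w|}.\qedhere
\]
\end{proof}

The second lemma is the usual interpolation between orthogonality and the
triangle inequality (compare \cite{TVV}). The Fourier transform on $\CC^{n-1}$ is
taken with the kernel $e^{-iw'\odot z}$.

\begin{lemma}\label{flat}
Let $2\le p<\infty$ and let $\cq$ be a finite family of cubes from a grid in
$\CC^{n-1}$. If $g_\mfq\in L^p(\CC^{n-1})$ and
$\supp\widehat{g_\mfq}\subset2\mfq$, then
\[
\Big\|\sum_{\mfq\in\cq}g_\mfq\Big\|_p^p\lesssim(\#\cq)^{p-2}\sum_{\mfq\in\cq}\|g_\mfq\|_p^p.
\]
\end{lemma}

\begin{proof}
By translating and dilating one bump function, we obtain Fourier multipliers
$P_\mfq$ whose symbols equal $1$ on $2\mfq$ and vanish outside $3\mfq$. The map
$(h_\mfq)\mapsto\sum_\mfq P_\mfq h_\mfq$ has norm $O(1)$ from $\ell^2(L^2)$ to
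$L^2$ by Plancherel's theorem, and norm $O(\#\cq)$ from $\ell^\infty(L^\infty)$
to $L^\infty$. Apply the Riesz--Thorin theorem and take $h_\mfq=g_\mfq$.
\end{proof}

\section{A multilinear estimate for complex hypersurfaces}

Fix $2\le k\le n$. For a positive integer $K$, divide $I$ into $K^{2n-2}$ cubes
$\mfq$ of side $K^{-1}$, and tile $\CC^n$ by the cubes $\mbq$ of side $K$ centered
at the points of $K\Z^{2n}$. We abbreviate $\ce_\mfq=\ce^\phi_\mfq$ and
$\bn_\mfq=\bn(z_\mfq)$.

\begin{definition}
A $k$-tuple $(\mfq_1,\dots,\mfq_k)$ is \emph{$A$-transversal} if each of the
vectors $\bn_{\mfq_1},\dots,\bn_{\mfq_k}$ is at distance at least $A/K$ from the
complex span of the others.
\end{definition}

\begin{theorem}\label{multi}
Let $\frac{2k}{k-1}<p<\infty$. There is $A=A(n,p,M)\ge1$ such that, whenever
$K\ge A$, $\phi\in\FM$ and $(\mfq_1,\dots,\mfq_k)$ is $A$-transversal,
\[
\sum_\mbq\ \min_{1\le j\le k}\|\ce_{\mfq_j}f\|_{L^\infty(\mbq)}^p\lesssim_K\|f\|_{L^2(I)}^p.
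\]
\end{theorem}

\subsection{Subsets which avoid a cone}
For $0<\nu<1$, consider the cones around the complex coordinate axes
\[
\Gamma_j=\{x\in\CC^n:\ |x_l|\le\nu|x|\ \text{ for all }l\ne j\}.
\]
The following lemma takes the place of the multilinear Kakeya inequality.

\begin{lemma}\label{points}
For every $\epsilon>0$ there is $\nu=\nu(n,\epsilon)\in(0,1)$ with the following
property. Let $X\subset\CC^n$ consist of $N\ge1$ points with mutual distances at
least $\sqrt{2n}$. Then there are $j\in\{1,\dots,k\}$ and $Y\subset X$ such that
$\#Y\ge2^{-4n}N^{1-\frac1k-\epsilon}$ and
\begin{equation}\label{free}
x-y\notin\Gamma_j\quad\text{or}\quad|x-y|>N
\end{equation}
for all distinct $x,y\in Y$.
\end{lemma}

\begin{proof}
Put $L=4^{n/\epsilon}$, $\nu=(\sqrt{2n}\,L)^{-1}$ and $s=\lceil\log_LN\rceil$.
Classify the points $x\in X$ according to the parities of the integers
\[
\lfloor L^{-m}t(x)\rfloor,\qquad0\le m\le s,
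\]
where $t$ runs over the $2n$ real coordinates. There are at most
$4^{n(s+1)}\le2^{4n}N^\epsilon$ classes, so one of them, $X'$, has
$\#X'\ge2^{-4n}N^{1-\epsilon}$.

For nonempty $Z\subset X'$, let $\alpha_j(Z)$ be the largest size of a subset of
$Z$ in which all pairs of distinct points satisfy \eqref{free}. We claim that
\begin{equation}\label{product}
\#Z\le\prod_{j=1}^k\alpha_j(Z)^{\frac1{k-1}}.
\end{equation}
This suffices, because it gives
$\max_j\alpha_j(X')\ge(\#X')^{1-1/k}\ge N^{-1/k}\,\#X'$.

We prove \eqref{product} by induction on $\#Z$. It is clear for a single point.
If $\#Z\ge2$, take the largest $m\in\{0,\dots,s\}$ for which one of the functions
$\lfloor L^{-m}t\rfloor$ is nonconstant on $Z$. Such an $m$ exists, since $m=0$
qualifies by the separation of $X$. Say that this $t(x)$ is the real or imaginary
part of $x_l$. Let $Z'$ be a nonempty level set of $\lfloor L^{-m}t\rfloor$ in
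$Z$, and let $Z''=Z\setminus Z'$.

Let $x\in Z'$ and $y\in Z''$. Distinct integers of equal parity differ by at
least $2$, so $|x_l-y_l|>L^m$. If $m=s$, this gives $|x-y|>N$. If $m<s$, the
maximality of $m$ gives $|x-y|<\sqrt{2n}\,L^{m+1}$, and so $|x_l-y_l|>\nu|x-y|$.
In both cases \eqref{free} holds for every $j\ne l$. Therefore, with
$j_0=\min(l,k)$,
\[
\alpha_j(Z')+\alpha_j(Z'')\le\alpha_j(Z)\qquad(1\le j\le k,\ j\ne j_0).
\]
Also $\alpha_{j_0}(Z')$ and $\alpha_{j_0}(Z'')$ are at most $\alpha_{j_0}(Z)$.
The induction hypothesis and H\"older's inequality with $k-1$ factors now give
\begin{align*}
\#Z'+\#Z''&\le\alpha_{j_0}(Z)^{\frac1{k-1}}
\Big(\prod_{j\ne j_0}\alpha_j(Z')^{\frac1{k-1}}+\prod_{j\ne j_0}\alpha_j(Z'')^{\frac1{k-1}}\Big)\\
&\le\alpha_{j_0}(Z)^{\frac1{k-1}}\prod_{j\ne j_0}\big(\alpha_j(Z')+\alpha_j(Z'')\big)^{\frac1{k-1}}
\le\prod_{j=1}^k\alpha_j(Z)^{\frac1{k-1}}.\qedhere
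\end{align*}
\end{proof}

\subsection{Counting large values}
We apply Lemma \ref{points} in coordinates in which the vectors $\bn_{\mfq_j}$ lie
on the axes.

\begin{proof}[Proof of Theorem \ref{multi}]
Fix $p_0$ with $\frac{2k}{k-1}<p_0<p$, define $\epsilon>0$ by
$1-\frac1k-\epsilon=\frac2{p_0}$, and take $\nu$ from Lemma \ref{points}.
Extend $\bn_{\mfq_1},\dots,\bn_{\mfq_k}$ to a basis of $\CC^n$ by an orthonormal
basis of the orthogonal complement of their complex span. Let $B$ be the complex
linear map which sends this basis to the standard basis $e_1,\dots,e_n$. The basis
vectors have length $O(1)$, and each is at distance at least $A/K$ from the span
of the others (recall $K\ge A$). Hence
\begin{equation}\label{B}
|w|\lesssim|Bw|\le\sqrt n\,\frac KA\,|w|,
\end{equation}
with an implicit constant independent of $A$ and $K$. By \eqref{bilip} and
\eqref{B}, we may fix $A=A(n,p,M)$ so large that the points of $B(K\Z^{2n})$ have
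mutual distances at least $\sqrt{2n}$ and
\[
|B\bn(z)-e_j|\le\nu/4\qquad(z\in2\mfq_j,\ 1\le j\le k).
\]

It follows that
\begin{equation}\label{offcone}
\dist(w,\CC\bn(z))\gtrsim_K|w|\qquad\text{if } Bw\notin\Gamma_j\text{ and }z\in2\mfq_j.
\end{equation}
Indeed, put $x=Bw$ and $u=B\bn(z)$, and choose $l\ne j$ with $|x_l|>\nu|x|$.
Since $|u|\ge\frac12$, the orthogonal projection $cu$ of $x$ onto $\CC u$ has
$|c|\le2|x|$. Thus $\dist(x,\CC u)\ge|x_l-cu_l|\ge\nu|x|/2$, and \eqref{B} gives
\eqref{offcone}.

Now let $\|f\|_{L^2(I)}=1$ and $\lambda>0$. Let $W$ be the set of centers of any
$N\ge1$ cubes $\mbq$ for which
$\min_j\|\ce_{\mfq_j}f\|_{L^\infty(\mbq)}>\lambda$. We shall show that
\begin{equation}\label{weak}
N\lesssim_K\lambda^{-p_0}.
\end{equation}
Lemma \ref{points}, applied to $B(W)$, provides $j\le k$ and $Y\subset W$ with
$\#Y\gtrsim N^{2/p_0}$ such that $B(x-y)\notin\Gamma_j$ or $|x-y|\gtrsim_KN$ for
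all distinct $x,y\in Y$. In the cube centered at $y\in Y$, choose a point
$\widetilde y$ and a unimodular number $c_y$ with
$c_y\,\ce_{\mfq_j}f(\widetilde y)>\lambda$. Let $\chi\ge0$ be a smooth function
which equals $1$ on $\mfq_j$, is supported in $2\mfq_j\subset2I$, and has
$\|\chi\|_{C^{2n+1}}\lesssim_K1$. Summing over $y$ and using the Cauchy--Schwarz
inequality, we find
\[
(\lambda\,\#Y)^2\le\int\Big|\sum_{y\in Y}c_ye^{i\widetilde y\odot\Sigma(z)}\Big|^2\chi(z)\,dz
\le\sum_{x,y\in Y}\Big|\int e^{i(\widetilde x-\widetilde y)\odot\Sigma(z)}\chi(z)\,dz\Big|.
\]
The terms with $x=y$ are $O_K(1)$. For $x\ne y$, write
$\widetilde x-\widetilde y=(x-y)+h$, where $|h|\lesssim K$. We apply Lemma
\ref{decay} with $w=x-y$ and the amplitude $e^{ih\odot\Sigma}\chi$, whose
$C^{2n+1}$ norm is $O_K(1)$. When $B(x-y)\notin\Gamma_j$ we use \eqref{offcone}
and \eqref{fast}, and otherwise we use \eqref{slow}. Since $Y\subset\Z^{2n}$ and
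$\#Y\le N$, the result is
\[
(\lambda\,\#Y)^2\lesssim_K\sum_{x,y\in Y}\Big((1+|x-y|)^{-2n-1}+\frac1N\Big)\lesssim\#Y.
\]
Hence $N^{2/p_0}\lesssim\#Y\lesssim_K\lambda^{-2}$, which is \eqref{weak}.

Finally, $\|\ce_{\mfq_j}f\|_\infty\le1$ for all $j$. So \eqref{weak} bounds the
sum in the theorem by $O_K(1)$ times $\int_0^1\lambda^{p-1-p_0}\,d\lambda$, which
is finite.
\end{proof}

\section{The linear estimate for complex hypersurfaces}

\subsection{Normalized holomorphic functions}
We begin with the class $\FM$.

\begin{prop}\label{normalized}
Let $n\ge4$ be even and $\frac{2(n+2)}n<p<\infty$. Then
$\|\ce^\phi_If\|_p\lesssim\|f\|_{L^p(I)}$ for all $\phi\in\FM$.
\end{prop}

For $R>0$, let $S_R=\{w\in\CC^n:|w_n|\le R\}$ and
\[
\mathcal A(R)=\sup\Big\{\int_{S_R}|\ce^\phi_If|^p\,dw:\ \phi\in\FM,\ \|f\|_{L^p(I)}\le1\Big\}.
\]
The Hausdorff--Young inequality in $w'$ gives $\mathcal A(R)\lesssim R^2$, so this
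quantity is finite. We have to bound it independently of $R$, and for this we need
two more lemmas.

\begin{lemma}[Parabolic rescaling]\label{rescale}
For $\phi\in\FM$ and each of the cubes $\mfq$ of side $K^{-1}$,
\[
\int_{S_R}|\ce_\mfq f|^p\,dw\le K^{4n-(2n-2)p}\mathcal A(R)\|f\|^p_{L^p(\mfq)}.
\]
\end{lemma}

\begin{proof}
Put $\phi_{a,r}(z)=r^{-2}\big(\phi(a+rz)-\phi(a)-r\nabla\phi(a)\cdot z\big)$ and
$f_{a,r}(z)=f(a+rz)$. A change of variables shows that
\begin{equation}\label{identity}
|\ce^\phi_{a+rI}f(w)|=r^{2n-2}\Big|\ce^{\phi_{a,r}}_If_{a,r}
\Big(r\big(w'+w_n\overline{\nabla\phi(a)}\big),\,r^2w_n\Big)\Big|.
\end{equation}
Take $a=z_\mfq$ and $r=K^{-1}$. Since $3\mfq\subset3I$ and
$\nabla\phi_{a,r}(z)=r^{-1}(\nabla\phi(a+rz)-\nabla\phi(a))$, we have
$\phi_{a,r}\in\FM$. The linear map of $w$ in \eqref{identity} has real Jacobian
$r^{2n+2}$ and sends $S_R$ into itself. It remains to note that
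$\|f_{a,r}\|_{L^p(I)}^p=r^{2-2n}\|f\|^p_{L^p(\mfq)}$.
\end{proof}

\begin{lemma}\label{count}
Let $\phi\in\FM$ and $A\ge1$. If a family $\cq$ of the cubes $\mfq$ contains no
$A$-transversal $k$-tuple, then $\#\cq\lesssim_AK^{2k-4}$.
\end{lemma}

\begin{proof}
Assume $\cq\ne\emptyset$. We first find a complex subspace $V$, spanned by at most
$k-1$ of the vectors $\bn_\mfq$, $\mfq\in\cq$, which is within $A/K$ of all of
them. This is trivial if their span has dimension less than $k$. Otherwise choose
$v_1,\dots,v_{k-1}$ among them so that the Hermitian norm
$\omega=|v_1\wedge\dots\wedge v_{k-1}|>0$ is maximal, and let $V$ be the span of
these. Let $v_k=\bn_\mfq$ with $\mfq\in\cq$. By hypothesis, some $v_j$ is within
$A/K$ of the span of the other $k-1$ vectors. Hence
\[
\omega\dist(v_k,V)=|v_1\wedge\dots\wedge v_k|
\le\frac AK\Big|\bigwedge_{l\ne j}v_l\Big|\le\frac AK\,\omega,
\]
as required.

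Let $v$ be one of the vectors $\bn_\mfq$ spanning $V$. Its last coordinate is $1$,
so $V_1=V\cap\{w_n=1\}$ is an affine space of real dimension at most $2k-4$. If
$u\in V$ is within $A/K$ of $\bn_\mfq$, then $u+(1-u_n)v\in V_1$ is within
$O(A/K)$ of $\bn_\mfq$. Thus the points $\bn_\mfq$, $\mfq\in\cq$, lie in a ball of
radius $O(1)$ and in the $O(A/K)$-neighborhood of $V_1$. They are
$(MK)^{-1}$-separated by \eqref{bilip}, and the lemma follows by comparing volumes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{normalized}]
Take $k=\frac n2+1$, so that $\frac{2k}{k-1}=\frac{2(n+2)}n$ and $2k-4=n-2$. Let
$A$ be as in Theorem \ref{multi}, and let $K\ge A$ be an integer to be chosen.
Let $\phi\in\FM$ and $\|f\|_{L^p(I)}\le1$, so that also $\|f\|_{L^2(I)}\le1$. For
each $\mbq$ define
\[
b_\mbq=\max_{(\mfq_1,\dots,\mfq_k)}\ \min_{1\le j\le k}\|\ce_{\mfq_j}f\|_{L^\infty(\mbq)},
\qquad
\cq(\mbq)=\{\mfq:\|\ce_\mfq f\|_{L^\infty(\mbq)}>b_\mbq\}.
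\]
Here the maximum is over the $A$-transversal $k$-tuples, and $b_\mbq=0$ if there
are none. The number of such tuples is $O_K(1)$, and by definition $\cq(\mbq)$
contains none of them. Theorem \ref{multi} and Lemma \ref{count} therefore give
\begin{equation}\label{two}
\sum_\mbq b_\mbq^p\lesssim_K1,\qquad\#\cq(\mbq)\lesssim K^{n-2}.
\end{equation}

Fix a Schwartz function $\psi$ on $\CC^{n-1}$ with $|\psi|\ge1$ on $I$ and
$\supp\widehat\psi\subset I$. Write $\mbq=(c+KI)\times\mbq''$, where $\mbq''$ is a
square in $\CC$, and put $\psi_\mbq(w)=\psi((w'-c)/K)\,\mathbf 1_{\mbq''}(w_n)$.
Then $\sum_\mbq|\psi_\mbq|^p\lesssim1$, and on $\mbq$ we have
\[
|\ce_I^\phi f|\le K^{2n-2}b_\mbq+\Big|\sum_{\mfq\in\cq(\mbq)}\psi_\mbq\,\ce_\mfq f\Big|.
\]
For fixed $w_n$, the Fourier transform of $\psi_\mbq\,\ce_\mfq f$ in $w'$ is
supported in $2\mfq$. We apply Lemma \ref{flat} in $w'$, integrate over
$|w_n|\le R$, and sum over $\mbq$. By \eqref{two} and Lemma \ref{rescale},
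\begin{align*}
\int_{S_R}|\ce_I^\phi f|^p\,dw
&\lesssim C(K)+K^{(n-2)(p-2)}\sum_\mfq\int_{S_R}\sum_\mbq|\psi_\mbq|^p\,|\ce_\mfq f|^p\,dw\\
&\lesssim C(K)+K^{(n-2)(p-2)+4n-(2n-2)p}\mathcal A(R).
\end{align*}
The last exponent equals $2(n+2)-np$, which is negative. Taking the supremum over
$f$ and $\phi$, we obtain
\[
\mathcal A(R)\le C'(K)+CK^{2(n+2)-np}\mathcal A(R),
\]
where $C$ depends only on $n,p,M$, and $C'(K)$ only on these and $K$. Choose $K$
with $CK^{2(n+2)-np}\le\frac12$. As $\mathcal A(R)$ is finite, we conclude that
$\mathcal A(R)\le2C'(K)$ for all $R$. Letting $R\to\infty$ finishes the proof.
\end{proof}

\subsection{General holomorphic functions}
What remains is a localization.

\begin{proof}[Proof of Theorem \ref{main}]
The case $p=\infty$ is trivial, so let $p<\infty$. Given $a\in\overline D$, choose
$r>0$ so small that, on $a+3rI$, the function $\phi$ is holomorphic and
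\[
\|H\phi(z)-H\phi(a)\|\le\tfrac12\|H\phi(a)^{-1}\|^{-1}.
\]
Integrating $H\phi$ along segments shows that $\nabla\phi$ is bi-Lipschitz on this
cube. Hence $\phi_{a,r}\in\FM$ for some $M$. By \eqref{identity} and Proposition
\ref{normalized}, $\ce^\phi_{a+rI}$ is bounded from $L^p(a+rI)$ to $L^p(\CC^n)$.
Finitely many of the cubes $a+rI$ cover the compact set $\overline D$. Splitting
$f$ into disjointly supported pieces, one in each cube, gives the theorem.
\end{proof}

\begin{remark}
The parity of $n$ was used only in the choice of $k$. With an arbitrary
$2\le k\le n$ the argument works for
$p>\max\big(\frac{2k}{k-1},\frac{2(n-k+2)}{n-k+1}\big)$. For odd $n$ the best
choice gives $p>\frac{2(n+1)}{n-1}$, so, as in \cite{LL}, there is no gain over
the Stein--Tomas exponent.
\end{remark}

\end{document}
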